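\documentclass[a4paper,11pt]{article}
\usepackage{lmodern,amsmath,amssymb,amsthm,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Rp}{\mathbb{R}_+}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\charge}{\mathbf{c}}
\newcommand{\sew}{\mathbin{\infty}}
\newcommand{\B}{\mathsf{B}}
\newcommand{\ee}{\mathsf{e}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Det}{Det}
\DeclareMathOperator{\supp}{supp}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

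\title{Universality of the Conformal Anomaly\\ without Locality or Smoothness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Real determinant lines extend the sewing of Riemann surfaces by the conformal anomaly. Maibach and Peltola identified their infinitesimal cocycle with the imaginary part of the Gel'fand--Fuks cocycle, and later proved that these lines are universal among the real extensions that are both smooth and local.

We remove both hypotheses. A real one-dimensional modular functor is isomorphic to a real determinant line as soon as a single function, its cocycle for sewing two disks, is Borel measurable. Measurability cannot be dropped. In genus zero there is exactly one further real parameter, and the torus rules it out.

The proof works with coefficients in any abelian Lie group. It shows that an extension is determined by a cross-ratio of four disks, and that measurability forces this cross-ratio to be given by an explicit contour integral.

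\medskip
\noindent\textbf{Keywords:} conformal anomaly, determinant line, modular functor, conformal welding, automatic continuity

\noindent\textbf{MSC:} Primary: 81T40, 17B68; Secondary: 30C62, 32G15
\end{abstract}

\tableofcontents

\section{Introduction}

The partition function of a two-dimensional conformal field theory changes by an explicit factor when the metric is rescaled. This factor, the conformal anomaly, depends on the theory only through its central charge. In Segal's formulation~\cite{Seg04}, the anomaly appears as a central extension of the sewing operation on Riemann surfaces. The same extension governs conformally covariant measures on loops~\cite{KS07}.

The purpose of this article is to show that sewing alone accounts for the form of the anomaly: there is no other measurable real extension (Theorem~\ref{thm:main}). This is the real Mumford--Segal theorem anticipated in~\cite[Section~1.3]{MP25}. It was proved in~\cite{MP26b} for extensions that are smooth and local.

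\subsection{Real determinant lines and extensions of sewing}

By a \emph{surface} we mean a compact Riemann surface whose boundary components, if any, are analytically parametrized by $S^1=\{|z|=1\}$. A conformal metric $m$ is \emph{admissible} if every parametrization pulls it back to $|\dd z/z|^2$ near $S^1$. For $\charge\in\R$, the \emph{real determinant line} $\Det^\charge_\R(\Sigma)$ is spanned by symbols $[m]$, with $m$ admissible, subject to
\begin{equation}\label{eq:det}
[e^{2\sigma}m]=e^{-\charge S(\sigma,m)}[m],\qquad
S(\sigma,m)=\frac1{24\pi}\int_\Sigma\big(|\nabla\sigma|_m^2+2K_m\sigma\big)\,\mathrm{vol}_m ,
\end{equation}
where $K_m$ is the Gaussian curvature; see~\cite{FS87,KS07,MP25}. Its positive half is denoted $\Det^\charge_{\Rp}(\Sigma)$. Admissible metrics fit together across a seam, which lifts sewing to these lines.

More generally, let $A$ be a second countable abelian Lie group, written additively, with Lie algebra $\mathfrak a$. An \emph{$A$-extension} $E$ assigns an $A$-torsor $E(\Sigma)$ to each surface, together with sewing isomorphisms (Definition~\ref{def:ext}). No topology on these torsors is assumed. For $A=\R^\times$ this is a real one-dimensional modular functor. We identify $\Rp$ with $\R$ by the logarithm.

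Choose an element $Z(D)\in E(D)$ for each disk $D$ and an element $Z(\hat\C)\in E(\hat\C)$. Sewing two disks defines the \emph{disk-disk cocycle} $\Omega$ by
\begin{equation}\label{eq:omega}
Z(D)+Z(D')=Z(\hat\C)+\Omega(D,D').
\end{equation}
A \emph{loop} is a univalent map $\gamma$ from a neighborhood of $S^1$ to $\C$ which traverses its image counterclockwise. It cuts $\hat\C$ into an inner disk $D_+(\gamma)$ and an outer disk $D_-(\gamma)$.

\begin{definition}\label{def:meas}
The extension $E$ is \emph{measurable} if $Z$ can be chosen so that
\[
\Phi(\gamma)=\Omega\big(D_+(\gamma),D_-(\gamma)\big)
\]
is a Borel function on the space of loops univalent on $\{1/\varrho<|z|<\varrho\}$, with the topology of locally uniform convergence, for every $\varrho>1$.
\end{definition}

\subsection{Main results: Classification of the extensions}

\begin{theorem}\label{thm:main}
Every measurable $\Rp$-extension is isomorphic to $\Det^\charge_{\Rp}$, and every measurable $\R^\times$-extension is isomorphic to $\Det^\charge_\R$, for a unique $\charge\in\R$. The isomorphism is unique up to multiplication by $\lambda^{\chi(\Sigma)}$, where $\lambda$ is a constant and $\chi$ is the Euler characteristic.
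\end{theorem}

The invariant behind this result is the \emph{cross-ratio}
\begin{equation}\label{eq:R}
R(D_0,D_1;D_0',D_1')=\sum_{i,j\in\{0,1\}}(-1)^{i+j}\,\Omega(D_i,D_j'),
\end{equation}
which does not depend on $Z$. The four spheres in~\eqref{eq:R} can be uniformized so that their seams are $\gamma$, $g\circ\gamma$, $f\circ\gamma$ and $h\circ\gamma$, where $f$ is univalent inside $\gamma$, $g$ is univalent outside, and $h$ is obtained from them by conformal welding (Section~\ref{sec:cross}). Put
\begin{equation}\label{eq:B}
\B=\frac1{48\pi\ii}\oint_\gamma \log h'\;\dd\log\frac{g'}{f'} .
\end{equation}
This number depends only on the four disks (Lemma~\ref{lem:Bprops}).

\begin{theorem}\label{thm:general}
Let $A$ be a second countable abelian Lie group.
\begin{enumerate}
\item Every measurable genus-zero $A$-extension satisfies
\begin{equation}\label{eq:RB}
R=\exp\kappa(\B)
\end{equation}
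for a unique $\R$-linear map $\kappa\colon\C\to\mathfrak a$, its \emph{charge}. The charge is a bijection from isomorphism classes of such extensions onto $\operatorname{Hom}_\R(\C,\mathfrak a)$.
\item Two measurable $A$-extensions, defined in all genera, are isomorphic if and only if they have the same charge. The charge of such an extension satisfies
\begin{equation}\label{eq:quant}
\exp\kappa(\pi\ii/2)=0\quad\text{in }A.
\end{equation}
\item The extension $\Det^\charge_{\Rp}$ is measurable, with charge $\kappa(x)=2\charge\Re x$.
\end{enumerate}
\end{theorem}

Both theorems are proved in Section~\ref{sec:proof}. For $f=\id+u$ and $g=\id+v$, the leading term of $\B$ is
\begin{equation}\label{eq:GF}
\omega(u,v)=\frac1{24\pi\ii}\oint_\gamma u'''v\,\dd z .
\end{equation}
In the coordinate $z=e^{\ii\theta}$, the form $\charge\Re\omega$ is, up to a coboundary, the cocycle computed in~\cite[Theorem~1.1]{MP25}. Thus item~3 is an integrated form of that theorem. Theorem~\ref{thm:main} shows that its conclusion holds, up to a coboundary, for every measurable real extension.

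\begin{remark}\label{rem:sharp}
Measurability cannot be dropped. Push $\Det^1_{\Rp}$ forward along a discontinuous additive map $\varphi\colon\R\to\R$. The result has cross-ratio $\varphi(2\Re\B)$. This is not a multiple of $\Re\B$, because $\B$ takes all values near $0$. Positive genus cannot be dropped either: by item~1, there is a genus-zero real extension with $R=\Im\B$.
\end{remark}

\begin{remark}\label{rem:smooth}
A smooth extension is measurable. Indeed, a function that is smooth along smooth curves in a Fr\'echet space is continuous, since every convergent sequence has a subsequence lying on a smooth curve~\cite[Section~2.8]{KM97}. For a smooth extension, the isomorphism in Theorem~\ref{thm:main} is smooth as well (Remark~\ref{rem:reg}).
\end{remark}

\subsection{Remarks on earlier work and on the proof}

The closest result is that of Maibach~\&~Peltola~\cite[Theorem~1.1]{MP26b}: two $\Rp$-extensions that are Fr\"olicher smooth and local are isomorphic if their central charges agree. Locality means that each sewing isomorphism depends only on the parametrizations of the two boundary components being sewn, and those authors suggest that it might be necessary. Their proof uses the smooth cohomology of complex deformations of the circle~\cite{MP26a} and identifies the disk-disk cocycle with the universal Liouville action of~\cite{TT06}. Theorem~\ref{thm:main} shows that locality and smoothness are both automatic up to isomorphism. Our proof does not use these results.

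For holomorphic one-dimensional modular functors, the classification by central charge goes back to Segal~\cite[Section~5]{Seg04}, following Mumford, with further details in~\cite[Appendix~D]{Hua97} and~\cite{Kri03}. Segal also indicates that his argument applies to extensions by $\C^\times$ that are not holomorphic. That argument differentiates the extension to obtain a Lie algebra cocycle and a connection, so it is not available for measurable extensions. Remark~\ref{rem:complex} explains what Theorem~\ref{thm:general} gives in the complex case.

The integral~\eqref{eq:B} is a difference of two values of the Bott--Thurston cocycle, and related welding formulas appear in~\cite{AST24,MP26a}. The main work is to show that measurability forces~\eqref{eq:RB}, which occupies Section~\ref{sec:comp}. Three classical ideas enter there: a Cantor set construction modeled on~\cite{KST99}, the comparison of an element with its powers from Hilbert's fifth problem~\cite{Gle52}, and Hyers' treatment of almost additive maps~\cite{Hye41}. The passage to higher genus uses cut systems~\cite{HT80}, as is customary for modular functors~\cite{BK00}.

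\section{Preliminaries}

\subsection{Surfaces and extensions}

Boundary parametrizations are positively oriented. Sewing two boundary components with parametrizations $\zeta_i,\zeta_j$ identifies $\zeta_i(z)$ with $\zeta_j(1/z)$. Isomorphisms of surfaces are biholomorphisms that respect the parametrizations; boundary components are not enumerated. Cutting along a parametrized analytic curve $\gamma$ creates two boundary components, parametrized by $\gamma(z)$ on the left and by $\gamma(1/z)$ on the right. The \emph{standard disk} is $\D=D_+(\id)\cong D_-(\id)$. We often omit the symbol $\circ$ in compositions.

\begin{definition}\label{def:ext}
An \emph{$A$-extension} is a functor $E$ from connected surfaces and their isomorphisms to $A$-torsors, extended to disjoint unions by the sum of torsors, together with sewing isomorphisms. For each surface $\Sigma$ and each unordered pair of distinct boundary components $i,j$, the sewing isomorphism is a map of torsors $E(\Sigma)\to E(\infty_{ij}\Sigma)$. These maps are natural in $\Sigma$, act as the identity on the components not involved, and commute with each other.

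A \emph{genus-zero extension} consists of the same data for surfaces of genus zero, with sewing only between different components. An isomorphism of extensions is a natural isomorphism that commutes with sewing.
\end{definition}

We suppress the sewing isomorphisms from the notation, as in~\eqref{eq:omega}. Extensions can be added, subtracted, and pushed forward along homomorphisms of $A$. Isomorphisms $E\to E'$ correspond to \emph{multiplicative sections} of $E'-E$, that is, to natural choices of one element over each surface that are preserved by sewing.

The automorphisms of $\Sigma$ act on $E(\Sigma)$ through a homomorphism to $A$. Disks have no nontrivial automorphisms and $\mathrm{PSL}(2,\C)$ is perfect. Hence~\eqref{eq:omega} is unambiguous and $\Omega$ is symmetric.

One choice of $Z$ will be particularly useful. Fix $\ee\in E(\D)$ and put $Z(\hat\C)=\ee+\ee$. For a connected surface $\Sigma$ of genus zero, define $Z(\Sigma)$ by requiring that sewing $(\D,\ee)$ to all boundary components turns it into $Z(\hat\C)$. We call this the \emph{capping section}.

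\begin{lemma}\label{lem:cap}
For the capping section, $\Omega(D,D')=R(\D,D;\D,D')$. If $\Sigma_1$ and $\Sigma_2$ are connected of genus zero, then
\begin{equation}\label{eq:cap}
Z(\Sigma_1)+Z(\Sigma_2)=Z(\Sigma_1\sew\Sigma_2)+\Omega(\hat\Sigma_1,\hat\Sigma_2),
\end{equation}
where the disk $\hat\Sigma_k$ is obtained by sewing standard disks to all boundary components of $\Sigma_k$ except the seam.
\end{lemma}

\begin{proof}
The first claim follows from $Z(\D)=\ee$ and $\Omega(D,\D)=0$. Capping sends $Z(\Sigma_k)$ to $Z(\hat\Sigma_k)$, since one more cap sends both to $Z(\hat\C)$. Capping all free boundary components therefore turns~\eqref{eq:cap} into~\eqref{eq:omega}.
\end{proof}

\subsection{The cross-ratio}\label{sec:cross}

For any annulus $U$ we have
\begin{equation}\label{eq:ann}
R(D_0\sew U,\,D_1\sew U;\,D_0',D_1')=R(D_0,D_1;\,U\sew D_0',\,U\sew D_1').
\end{equation}
Indeed, sewing $D$, $U$ and $D'$ in the two possible orders shows that $\Omega(D\sew U,D')-\Omega(D,U\sew D')$ is a function of $D$ plus a function of $D'$.

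Let $\gamma$ be a loop, and let $K_+$ and $K_-$ be its closed interior and closed exterior in $\C$. A \emph{pair} on $\gamma$ consists of univalent maps $f$ and $g$ from neighborhoods of $K_+$ and $K_-$, respectively, to $\C$, with $g(z)=z+O(1/z)$ at $\infty$. Put
\[
R_\gamma(f,g)=R\big(D_+(\gamma),D_+(g\gamma);D_-(\gamma),D_-(f\gamma)\big).
\]
By uniformization, every quadruple of disks arises in this way. Uniformizing $D_+(g\gamma)\sew D_-(f\gamma)$ gives a unique pair $(f_g,g)$ of the following kind: there is a map
\[
h=f_g\circ g=g_f\circ f\quad\text{near }\gamma,
\]
where $f_g$ is univalent and finite on the inside of $g\gamma$, and $g_f=z+O(1/z)$ is univalent on the outside of $f\gamma$. Thus $D_+(h\gamma)\cong D_+(g\gamma)$ and $D_-(h\gamma)\cong D_-(f\gamma)$, and
\begin{equation}\label{eq:four}
R_\gamma(f,g)=\Phi(\gamma)-\Phi(f\gamma)-\Phi(g\gamma)+\Phi(h\gamma).
\end{equation}
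The expression~\eqref{eq:R} telescopes in each of its two pairs of arguments, which gives
\begin{equation}\label{eq:cocycle}
\begin{aligned}
R_\gamma(f_2f_1,g)&=R_\gamma(f_1,g)+R_{f_1\gamma}(f_2,g_{f_1}),\\
R_\gamma(f,g_2g_1)&=R_\gamma(f,g_1)+R_{g_1\gamma}(f_{g_1},g_2).
\end{aligned}
\end{equation}
For an affine map $\alpha$, we also have
\begin{equation}\label{eq:affine}
R_\gamma(\alpha^{-1}f\alpha,\alpha^{-1}g\alpha)=R_{\alpha\gamma}(f,g).
\end{equation}
Write $K_\pm^r$ for the open $r$-neighborhood of $K_\pm$.

\begin{lemma}\label{lem:move}
If $(f,g)$ is a pair on two disjoint nested loops, then both loops give the same value of $R$. Moreover, given $\gamma$ and $r>0$, there is $\eps_0>0$ such that $R_{\tilde\gamma}(f,g)=R_\gamma(f,g)$ whenever $f,g$ are univalent on $K_+^r,K_-^r$ and $\tilde\gamma$ is a loop with $|\tilde\gamma-\gamma|\le\eps_0$ on $S^1$.
\end{lemma}

\begin{proof}
Both $f$ and $g$ are univalent on the annulus between the two loops, so the first claim is~\eqref{eq:ann}. For the second, compare both $\gamma$ and $\tilde\gamma$ with $z\mapsto\gamma(\lambda z)$, for a fixed $\lambda>1$ close to $1$.
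\end{proof}

\subsection{Quasiconformal deformations and the integral $\B$}\label{sec:qc}

For $\mu$ compactly supported in $\C$ with $\|\mu\|_\infty<1$, let $w^\mu(z)=z+O(1/z)$ be the quasiconformal map with Beltrami coefficient $\mu$. It depends holomorphically on $\mu$~\cite{AB60}. By the area theorem and the maximum principle, $|w^\mu-\id|\le3\varrho$ on $\C$ if $\supp\mu\subset\{|z|\le\varrho\}$.

For a Beltrami differential $\mu$ supported in the interior of a surface $\Sigma$, let $\Sigma^\mu$ be the deformed surface with the same boundary parametrizations. Suppose that the boundary curves of a planar surface $\Sigma$ are perturbed by $O(\eps)$, uniformly on a fixed neighborhood of $S^1$. Interpolating with a cut-off function shows that the new surface is $\Sigma^\mu$, where $\|\mu\|_\infty=O(\eps)$ and $\supp\mu$ lies in a fixed compact subset of the interior. We call such a surface an \emph{$O(\eps)$-deformation} of $\Sigma$.

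Given a pair $(f,g)$ on $\gamma$, extend both maps to diffeomorphisms of $\C$, with $f$ equal to the identity near $\infty$. Let $\nu$ and $\mu$ be their respective Beltrami coefficients, and put $w_{s,t}=w^{s\mu+t\nu}$. Then
\[
D_+(w_{s,t}\gamma)=D_+(\gamma)^{s\mu},\qquad D_-(w_{s,t}\gamma)=D_-(\gamma)^{t\nu},
\]
and $f=w_{0,1}$, $g=w_{1,0}$, $h=w_{1,1}$. In particular, any two disks are related by a Beltrami differential that vanishes near some interior point. The functions
\[
u_{s,t}=(\partial_tw_{s,t})\circ w_{s,t}^{-1},\qquad v_{s,t}=(\partial_sw_{s,t})\circ w_{s,t}^{-1}
\]
are holomorphic on the inside and on the outside of $w_{s,t}\gamma$, respectively.

The logarithms in~\eqref{eq:B} are single-valued, and their branches do not matter. Note that $\B=0$ if $f=\id$ or $g=\id$.

\begin{lemma}\label{lem:stokes}
With $\omega$ computed on the loop $w_{s,t}\gamma$, we have
\begin{equation}\label{eq:stokes}
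\B(f,g)=\int_0^1\!\!\int_0^1\omega(u_{s,t},v_{s,t})\,\dd s\,\dd t .
\end{equation}
Moreover, if $g_\eps=w^{\mu_\eps}=\id+\eps v+O(\eps^2)$, where $\mu_\eps$ is holomorphic in $\eps$ and supported in a fixed compact set inside $\gamma$, then
\begin{equation}\label{eq:schwarz}
\B(f,g_\eps)=\frac{\eps}{24\pi\ii}\oint_\gamma v\,\mathcal Sf\,\dd z+O(\eps^2),
\end{equation}
where $\mathcal Sf$ is the Schwarzian derivative.
\end{lemma}

\begin{proof}
Put $\ell_{s,t}=\log w_{s,t}'$ near $\gamma$, and $\langle a,b\rangle=\frac1{24\pi\ii}\oint_\gamma a\,\dd b$. Since $\partial_t\ell=u'\circ w$ and $\partial_s\ell=v'\circ w$, we have $\langle\partial_t\ell,\partial_s\ell\rangle=\omega(u,v)$. By Stokes' theorem, the right side of~\eqref{eq:stokes} equals $-\frac12\int_{\partial[0,1]^2}\langle\ell,\dd\ell\rangle$.

Along one side of the square, all increments of $\ell$ extend holomorphically to one and the same disk. By Cauchy's theorem they pair to zero with each other. So a side running from $\ell_0$ to $\ell_1$ contributes $\langle\ell_0,\ell_1\rangle$ to the boundary integral. Summing over the sides gives
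$\frac12\langle\ell_{1,1}-\ell_{0,0},\,\ell_{1,0}-\ell_{0,1}\rangle=\B$.

For~\eqref{eq:schwarz}, put $\mathcal N=f''/f'$. Differentiating $h=f_{g_\eps}\circ g_\eps$ at $\eps=0$ shows that $\partial_\eps\log h'$ equals $v'+\mathcal Nv$ plus a function holomorphic inside $\gamma$. Hence
\[
48\pi\ii\,\partial_\eps\B=-\oint(v'+\mathcal Nv)\mathcal N\,\dd z+\oint v''\log f'\,\dd z=2\oint v\big(\mathcal N'-\tfrac12\mathcal N^2\big)\dd z .\qedhere
\]
\end{proof}

\section{Real determinant lines}

\subsection{The cross-ratio of the conformal anomaly}

\begin{proposition}\label{prop:det}
The extension $\Det^\charge_{\Rp}$ has cross-ratio $R_\gamma(f,g)=2\charge\Re\B(f,g)$.
\end{proposition}

\begin{proof}
Choose admissible metrics on the four disks. Let $m_{ij}=e^{2\phi_{ij}}|\dd w|^2$ be the resulting metric on $D_i\sew D'_j$. Here $w$ is the coordinate in which the seam is $\gamma$, $g\gamma$, $f\gamma$, $h\gamma$ for $ij=00,10,01,11$, respectively. Let $\theta_{ij}=-\nabla^2\phi_{ij}\,\dd^2w$ be its curvature form. Let $m_*$ be the round metric, with corresponding $\phi_*$ and $\theta_*$, and take $Z(\hat\C)=[m_*]$.

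By~\eqref{eq:det}, $\Omega(D_i,D_j')=-\charge S_{ij}$, where
\[
24\pi S_{ij}=\int(\phi_{ij}-\phi_*)(\theta_{ij}+\theta_*)=\int\phi_{ij}\theta_{ij}+4\pi a_{ij}+\mathrm{const}.
\]
The second equality is Green's formula, with $\phi_{ij}=-2\log|w|+a_{ij}+O(1/|w|)$ at $\infty$. The normalization of $g$ and $g_f$ makes $a_{ij}$ independent of $i$. So only the first term contributes to the cross-ratio.

Regard the $\phi_{ij}$ as functions on the disks. Let $W(a,b)=\oint(a\,\partial_nb-b\,\partial_na)$ be the conformally invariant pairing on the seam, with the normal pointing out of the inner disk. On $D_i$, the function $\phi_{i0}-\phi_{i1}$ is harmonic and the curvature form does not depend on $j$. On $D'_j$, the function $\phi_{0j}-\phi_{1j}$ is harmonic and is $O(|w|^{-2})$ at $\infty$, and the curvature form does not depend on $i$. Green's formula gives
\begin{align*}
\sum_{i,j}(-1)^{i+j}\int\phi_{ij}\theta_{ij}
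&=-\sum_i(-1)^iW(\phi_{i0},\phi_{i1})+\sum_j(-1)^jW(\phi_{0j},\phi_{1j})\\
&=W(\phi_{11}-\phi_{00},\,\phi_{01}-\phi_{10}).
\end{align*}
Near the seam, $\phi_{11}-\phi_{00}=-\log|h'|$ and $\phi_{01}-\phi_{10}=\log|g'/f'|$. For holomorphic $a,b$, the Cauchy--Riemann equations give $W(\Re a,\Re b)=\Im\oint a\,\dd b$. The last display therefore equals $-48\pi\Re\B$, and the claim follows.
\end{proof}

\subsection{A complex extension in genus zero}

\begin{lemma}\label{lem:Bprops}
The number $\B$ depends only on the four disks, and it satisfies~\eqref{eq:ann}. It is the double difference~\eqref{eq:R} of the symmetric function $\Omega_0(D,D')=\B(\D,D;\D,D')$. The function $\gamma\mapsto\Omega_0(D_+(\gamma),D_-(\gamma))$ is continuous on each of the spaces in Definition~\ref{def:meas}.
\end{lemma}

\begin{proof}
The four disks determine the four seams up to affine maps and the choice of interior points $p_j\in D'_j$ that are sent to $\infty$. Affine maps do not change~\eqref{eq:B}. The integral is holomorphic in $(p_0,p_1)$, and its real part is constant by Proposition~\ref{prop:det}. Hence it is constant.

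Next consider~\eqref{eq:ann} and the two identities
\begin{align*}
\B(D_0,D_1;D_0',D_1')&=\B(D_0',D_1';D_0,D_1),\\
\B(D_0,D_1;D_0',D_1')&=\B(D_0,D_1;\D,D_1')-\B(D_0,D_1;\D,D_0').
\end{align*}
Write $D_1=D_0^\mu$ and replace $\mu$ by $s\mu$. In each of the three identities, the difference of the two sides is holomorphic in $|s|<1/\|\mu\|_\infty$ and vanishes at $s=0$. Its real part vanishes by Proposition~\ref{prop:det}. So the identities hold, and they imply the algebraic claims.

Finally, an $O(\eps)$-perturbation of $\gamma$ produces $O(\eps)$-deformations of $D_\pm(\gamma)$. Continuity thus follows from the continuous dependence of $w^\mu$ on $\mu$.
\end{proof}

By Lemma~\ref{lem:cap}, the capping section of $\Det^\charge_{\Rp}$ has cocycle $2\charge\Re\Omega_0$. In particular, this extension is measurable.

\begin{proposition}\label{prop:L}
There is a measurable genus-zero $\C$-extension $L$ with $R=\B$.
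\end{proposition}

\begin{proof}
Let $\Sigma$ be connected of genus zero with $b$ boundary components. Given caps $D_1,\dots,D_b$, let $\Sigma_{(i)}$ be the disk obtained by sewing in all of them except $D_i$. Let $L(\Sigma)$ be the set of functions $\lambda(D_1,\dots,D_b)\in\C$ such that
\[
\lambda(D_1,\dots,D_b)-\Omega_0(D_i,\Sigma_{(i)})\quad\text{is independent of $D_i$, for every $i$.}
\]
This prescribes the increment of $\lambda$ when one cap is changed. Changing two caps in either order gives the same total increment, by~\eqref{eq:ann} for the annulus obtained by sewing in the remaining caps. Hence $L(\Sigma)$ is nonempty, and it is a $\C$-torsor.

Given caps for $\Sigma_1\sew\Sigma_2$, let $X_1,X_2$ be the disks on the two sides of the seam. Define the sewing of $\lambda_1$ and $\lambda_2$ to be
\[
\lambda_1(\dots,X_2)+\lambda_2(X_1,\dots)-\Omega_0(X_1,X_2).
\]
The last two terms together do not depend on $X_1$. So this function has the required increments in the caps of $\Sigma_1$, and symmetrically in those of $\Sigma_2$. Repeated sewing, in any order, gives the sum of the $\lambda$'s over the pieces minus the sum of $\Omega_0$ over the seams. Thus $L$ is a genus-zero extension. With $Z(D)=\Omega_0(\,\cdot\,,D)$ and $Z(\hat\C)=0$, its disk-disk cocycle is $\Omega_0$.
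\end{proof}

\section{Computation of the cross-ratio}\label{sec:comp}

Throughout this section, $E$ is a measurable genus-zero $A$-extension. Fix a loop $\gamma$. For $0<r\le1$, let $H_r^+$ be the space of bounded holomorphic functions on $K_+^r$. Let $H^-_r$ be the space of bounded holomorphic functions on $K_-^r$ that vanish at $\infty$. Both carry the supremum norm $\|\cdot\|_r$. We write $f=\id+u$ and $g=\id+v$, with $u\in H_r^+$ and $v\in H_r^-$.

\subsection{A welding estimate}

\begin{lemma}\label{lem:weld}
There are $c_0,C>0$, depending only on $\gamma$, with the following property. If $0<\delta<r$ and $\|u\|_r,\|v\|_r\le c_0\delta$, then $f,f_g$ are univalent on $K_+^{r-\delta}$, the maps $g,g_f$ are univalent on $K_-^{r-\delta}$, and
\[
\|f_g-f\|_{r-\delta}+\|g_f-g\|_{r-\delta}\le C\delta^{-2}\|u\|_r\|v\|_r .
\]
\end{lemma}

\begin{proof}
We may assume $u,v\neq0$. Choose cut-off functions $\chi_\pm$ equal to $1$ on $K_\pm^{r-\delta/2}$, supported in $K_\pm^{r-\delta/4}$, and with gradient $O(1/\delta)$. Consider
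\[
F_\lambda=\id+\lambda\chi_+u,\qquad G_{\lambda'}=\id+\lambda'\chi_-v
\]
on the bidisk $|\lambda|\le c_0\delta/\|u\|_r$, $|\lambda'|\le c_0\delta/\|v\|_r$. For small $c_0$, Cauchy's estimate makes these maps diffeomorphisms of $\C$. Their Beltrami coefficients are bounded by $1/2$, are holomorphic in the parameters, and have disjoint supports in a fixed disk.

Let $w_{\lambda,\lambda'}$ be the normalized solution for the sum of the two coefficients. For each $z$, the function
$(w_{\lambda,\lambda'}-\id-\lambda\chi_+u-\lambda'\chi_-v)(z)$
is holomorphic on the bidisk, is bounded by a constant depending only on $\gamma$, and vanishes on both axes. The Schwarz lemma in each variable gives
\[
|w_{1,1}-\id-\chi_+u-\chi_-v|\le C\delta^{-2}\|u\|_r\|v\|_r\quad\text{on }\C .
\]
Now $f_g=w_{1,1}\circ G_1^{-1}$. If $y=G_1(z)\in K_+^{r-\delta}$, then $z\in K_+^{r-\delta/2}$. So $f_g$ is conformal near $y$, and
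\[
f_g(y)-f(y)=(w_{1,1}-\id-\chi_+u-\chi_-v)(z)+u(z)-u(y).
\]
The last difference is $O(\delta^{-1}\|u\|_r\|v\|_r)$. The argument for $g_f=w_{1,1}\circ F_1^{-1}$ is the same.
\end{proof}

For pairs close to the identity, Lemma~\ref{lem:move} allows us to replace each loop in~\eqref{eq:cocycle} by $\gamma$. We do so and drop the subscript.

\subsection{From measurability to continuity}

\begin{lemma}\label{lem:cont}
For each $r$, we have $R(f,g)\to0$ as $\|u\|_r,\|v\|_r\to0$.
\end{lemma}

\begin{proof}
Suppose not. Then there are a neighborhood $W$ of $0\in A$ and pairs $(f_n,g_n)\to(\id,\id)$ with $R(f_n,g_n)\notin W$. Let $V_\rho=K_+^\rho\cap K_-^\rho$, and put
\[
(a_{n,0},a_{n,1},a_{n,2},a_{n,3})=(\id,f_n,g_n,h_n).
\]
By Lemma~\ref{lem:weld} and its proof, these maps are eventually univalent on $V_{r/2}$ and tend to $\id$ uniformly there. By Lemma~\ref{lem:move} and~\eqref{eq:four}, there is $\eps_0\in(0,r/6)$ such that
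\begin{equation}\label{eq:fourphi}
R(f_n,g_n)=\Phi(\phi\gamma)-\Phi(a_{n,1}\phi\gamma)-\Phi(a_{n,2}\phi\gamma)+\Phi(a_{n,3}\phi\gamma)
\end{equation}
for all large $n$ and all univalent $\phi$ on $V_{r/4}$ with $|\phi-\id|\le\eps_0$. We shall find $n$ and $\phi$ for which the four values of $\Phi$ are close to each other.

Let $J=\{0,1,2,3\}$. Choose words $\mathsf s_m\in J^m$, for $m\ge0$, so that every finite word is an initial segment of some $\mathsf s_m$. Fix radii $r/3=\rho_0>\rho_1>\cdots>r/4$. We construct univalent maps $\phi_x$ on $V_{\rho_m}$, for $x\in J^m$, starting from $\phi_\emptyset=\id$.

Given the maps at level $m$, set
\[
k_{m,j}=\phi_{\mathsf s_m}^{-1}\circ a_{n_m,j}\circ\phi_{\mathsf s_m},\qquad \phi_{xj}=\phi_x\circ k_{m,j}\qquad(x\in J^m,\ j\in J).
\]
If $n_m$ is large, then $k_{m,j}$ is defined on the closure of $V_{\rho_{m+1}}$, maps it into $V_{\rho_m}$, and is as close to $\id$ as we wish. Choose $n_m$ so large that $|\phi_{xj}-\phi_x|\le2^{-m-1}\eps_0$ on $V_{\rho_{m+1}}$ for all $x$ and $j$.

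Passing to the limit gives univalent maps $\phi_x$ on $V_{r/4}$ for all $x\in J^{\mathbb N}$. They depend continuously on $x$ and satisfy $|\phi_x-\id|\le\eps_0$. Since $k_{m,0}=\id$, the construction gives
\begin{equation}\label{eq:words}
\phi_{\mathsf s_mjy}=a_{n_m,j}\circ\phi_{\mathsf s_m0y},\qquad j\in J,\ y\in J^{\mathbb N}.
\end{equation}

Choose an open neighborhood $W'$ of $0$ with $W'+W'-W'-W'\subset W$. The function $x\mapsto\Phi(\phi_x\gamma)$ is Borel, and countably many translates of $W'$ cover $A$. By the Baire category theorem, the preimage of one translate is comeager in some cylinder set. It is then comeager in the cylinder determined by some $\mathsf s_m$. So there is $y$ for which all four words $\mathsf s_mjy$ lie in this preimage. Now~\eqref{eq:fourphi} and~\eqref{eq:words} give $R(f_{n_m},g_{n_m})\in W$, a contradiction.
\end{proof}

\subsection{From continuity to a bilinear expansion}

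Choose a norm on $\mathfrak a$ such that $\exp$ is injective on the ball of radius $4$. By Lemma~\ref{lem:cont}, for each $r$ and all sufficiently small $u,v$, we can write $R(f,g)=\exp Q(f,g)$ with $|Q(f,g)|\le1$. The identities~\eqref{eq:cocycle} then hold for $Q$. For small $s,t$, put
\[
M_r(s,t)=\sup\big\{|Q(f,g)| : \|u\|_r\le s,\ \|v\|_r\le t\big\}.
\]

\begin{lemma}\label{lem:holder}
For all $r$ and $K$, we have $M_r(K\eps,K\eps^2)+M_r(K\eps^2,K\eps)=O(\eps^{5/2})$ as $\eps\to0$.
\end{lemma}

\begin{proof}
\emph{Step 1: comparison with powers.} Let $f^k$ denote the $k$th iterate of $f$, and put $g_k=g_{f^k}$. By~\eqref{eq:cocycle},
\[
Q(f^N,g)=\sum_{k=0}^{N-1}Q(f,g_k),\qquad Q(f,g_k)=Q(f,g)+Q(f_g,g_kg^{-1}).
\]
Consequently,
\begin{equation}\label{eq:power}
Q(f,g)=\frac1NQ(f^N,g)-\frac1N\sum_{k=0}^{N-1}Q(f_g,g_kg^{-1}).
\end{equation}
Let $r/2\le\rho-\delta<\rho\le r$. Suppose that $\|u\|_\rho\le s$ and $\|v\|_\rho\le t$, where $Ns,t\le c_1\delta^2$ and $c_1=c_1(\gamma,r)$ is small. Then $\|f^k-\id\|_{\rho-\delta/4}\le Ns$ for $k\le N$. Lemma~\ref{lem:weld} gives, with a new constant $C$,
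\[
\|f_g-\id\|_{\rho-\delta/2}\le2s,\qquad \|g_k-g\|_{\rho-\delta/2}\le C\delta^{-2}Nst.
\]
Also $g^{-1}$ maps $K_-^{\rho-\delta}$ into $K_-^{\rho-\delta/2}$, and $g_kg^{-1}-\id=(g_k-g)\circ g^{-1}$. So all terms above are defined, and~\eqref{eq:power} yields
\begin{equation}\label{eq:key}
M_\rho(s,t)\le\frac1NM_{\rho-\delta}(Ns,t)+M_{\rho-\delta}\big(2s,\,C\delta^{-2}Nst\big).
\end{equation}
Using powers of $g$ gives the mirror inequality, with the two arguments exchanged.

\emph{Step 2: a H\"older bound.} Let $s$ be small, $\delta=s^{1/20}$ and $N=\lceil s^{-1/4}\rceil$. Starting from the arguments $(s,s)$, the last term of~\eqref{eq:key} has arguments $(2s,O(s^{33/20}))$. Applying the mirror inequality to that term, with the same $\delta$ and $N$, leads to arguments $(O(s^{46/20}),O(s^{33/20}))$. Since $|Q|\le1$, we obtain
\[
M_\rho(s,s)\le2s^{1/4}+M_{\rho-2\delta}(s^{3/2},s^{3/2}).
\]
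Iterate this with $s_k=s^{(3/2)^k}$, starting from $\rho=r$. For small $s$, the total loss of radius $2\sum_k s_k^{1/20}$ is at most $r/2$. The remainder after $k$ steps is at most $M_{r/2}(s_k,s_k)$, which tends to $0$ by Lemma~\ref{lem:cont}. Hence $M_r(s,s)\le4s^{1/4}$ for small $s$.

\emph{Step 3: improving the exponent.} For integers $a,b\ge1$, let $p(a,b)\in[0,\infty]$ be the supremum of those $q$ for which $M_r(K\eps^a,K\eps^b)=O(\eps^q)$ holds for all $r$ and $K$. The function $p$ is nondecreasing in each argument, and $p(n,n)\ge n/4$ by Step~2.

Apply~\eqref{eq:key} with $\rho=r$, $\delta=r/2$ and $N=\lceil\eps^{1-a}\rceil$, and apply its mirror likewise. This gives
\begin{align*}
p(a,b)&\ge\min\{a-1+p(1,b),\;p(a,b+1)\},\\
p(a,b)&\ge\min\{b-1+p(a,1),\;p(a+1,b)\}.
\end{align*}
Iterating the second inequality gives $p(1,b)\ge\min\{b-1,p(b,b)\}$. Thus $p(a,b)\to\infty$ as $b\to\infty$. Iterating the first now gives $p(a,b)\ge a-1+p(1,b)$. By symmetry, $p(1,b)\ge b-1$. Hence $p(a,b)\ge a+b-2$. In particular $p(5,10)$ and $p(10,5)$ are at least $13$, and $13/5>5/2$.
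\end{proof}

\begin{proposition}\label{prop:expansion}
There is an $\R$-linear map $\kappa\colon\C\to\mathfrak a$, independent of $\gamma$, such that for every $r$,
\[
Q(\id+u,\id+v)=\kappa(\omega(u,v))+O(\eps^{5/2}),\qquad\text{uniformly for }\|u\|_r,\|v\|_r\le\eps .
\]
\end{proposition}

\begin{proof}
In the first part of the proof, estimates hold after shrinking $r$ a bounded number of times. Let $f,g=\id+O(\eps)$ and $\tilde f=f+O(\eps^2)$. By~\eqref{eq:cocycle} and Lemma~\ref{lem:holder},
\[
Q(\tilde f,g)-Q(f,g)=Q(\tilde ff^{-1},g_f)=O(\eps^{5/2}).
\]
The same holds for an $O(\eps^2)$ change of $g$.

Write $Q[u,v]=Q(\id+u,\id+v)$, and let $u_1,u_2,v=O(\eps)$. With $f_1=\id+u_1$, we have $\id+u_1+u_2=f_2f_1$, where $f_2=\id+u_2+O(\eps^2)$. Also $g_{f_1}=g+O(\eps^2)$ by Lemma~\ref{lem:weld}. Therefore~\eqref{eq:cocycle} gives
\[
Q[u_1+u_2,v]=Q[u_1,v]+Q[u_2,v]+O(\eps^{5/2}),
\]
and similarly in $v$. In particular, $Q[2u,2v]=4Q[u,v]+O(\eps^{5/2})$. It follows that
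\[
\beta(u,v)=\lim_{k\to\infty}4^kQ[2^{-k}u,2^{-k}v]
\]
exists on $H_r^+\times H_r^-$, is additive in each argument, and satisfies $Q=\beta+O(\eps^{5/2})$. Being bounded near the origin, $\beta$ is a continuous $\R$-bilinear map.

To identify $\beta$, translate so that $0$ lies inside $\gamma$. By~\eqref{eq:affine} and Lemma~\ref{lem:move}, for $(a,b)\in\C^2$ close to $(1,0)$ we have
\[
\beta\big(a^{-1}u(az+b),\,a^{-1}v(az+b)\big)=\beta(u,v).
\]
Take $u=xz^{n+1}$ and $v=yz^{1-m}$, with $x,y\in\C$, $n\ge-1$ and $m\ge2$. Real values of $a$ show that $\beta(u,v)=0$ unless $n=m$. For $n=m$, complex values of $a$ show that a factor close to $1$ may be moved from $x$ to $y$. By $\R$-linearity the same holds for every complex factor. So $\beta(u,v)=\kappa_n(xy)$ for an $\R$-linear map $\kappa_n$.

Differentiating in $b$ gives $\beta(u',v)+\beta(u,v')=0$. For $u=xz^{n+2}$ and $v=z^{1-n}$, this reads $(n+2)\kappa_n=(n-1)\kappa_{n+1}$. Thus $\kappa_n=\frac{n^3-n}{12}\kappa$, with $\kappa=2\kappa_2$. This says that $\beta=\kappa\circ\omega$ on monomials. By Runge's theorem and continuity, applied with a smaller $r$, the equality holds everywhere.

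Finally, by Lemma~\ref{lem:move}, the values of $\beta$ on monomials do not change if $\gamma$ is replaced by a small circle around $0$. All circles are related by affine maps, which preserve $R$ and $\omega$. So $\kappa$ does not depend on $\gamma$.
\end{proof}

\subsection{Integration of the expansion}

\begin{proposition}\label{prop:global}
We have $R=\exp\kappa(\B)$ for every quadruple of disks, and this formula determines $\kappa$.
\end{proposition}

\begin{proof}
Represent the quadruple by a pair $(f,g)$ on a loop $\gamma$, and take $w_{s,t}$ as in Section~\ref{sec:qc}. Divide $[0,1]^2$ into squares of side $\eps=1/n$. Since~\eqref{eq:R} telescopes, $R_\gamma(f,g)$ is the sum, over the lower left corners $(s,t)$, of
\[
R_{w_{s,t}\gamma}\big(w_{s,t+\eps}w_{s,t}^{-1},\;w_{s+\eps,t}w_{s,t}^{-1}\big).
\]
The two arguments are $\id+\eps u_{s,t}+O(\eps^2)$ and $\id+\eps v_{s,t}+O(\eps^2)$. They are holomorphic on neighborhoods of uniform width of the two sides of $w_{s,t}\gamma$. By compactness and Lemma~\ref{lem:move}, finitely many fixed loops suffice to evaluate all these terms. Proposition~\ref{prop:expansion} therefore applies uniformly, and each term equals
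\[
\exp\big(\eps^2\kappa(\omega(u_{s,t},v_{s,t}))+O(\eps^{5/2})\big).
\]
There are $\eps^{-2}$ terms. Letting $\eps\to0$ and using~\eqref{eq:stokes} proves the formula.

On the unit circle, $\B(z+xz^3,z+y/z)$ is holomorphic near $x=y=0$, with leading term $xy/2$. So $\B$ takes all values near $0$, and $\kappa$ is unique.
\end{proof}

\section{Surfaces of positive genus}

Now let $E$ be defined in all genera, and let $Z$ be a capping section. A \emph{cutting} of $\Sigma$ is a finite set $P$ of disjoint, parametrized, simple closed analytic curves in the interior such that every component of the cut surface $\Sigma|P$ has genus zero. Sewing the values of $Z$ on these components defines an element $Z(\Sigma,P)\in E(\Sigma)$.

\subsection{The torus}

Let $X_\tau=\C/(\Z+\tau\Z)$, with $\Im\tau>0$. Its translations are commutators of automorphisms, because $z\mapsto-z$ inverts them and each translation is a square. So they act trivially on $E(X_\tau)$. Hence, for a simple closed geodesic $a$ with constant speed, $Z(X_\tau,a)$ depends only on the unoriented homotopy class of $a$. Define
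\[
\Delta(\tau)=Z(X_\tau,a)-Z(X_\tau,b)\in A,
\]
where $a$ and $b$ are geodesics in the classes $1$ and $\tau$.

\begin{lemma}\label{lem:torus}
Suppose that $R=\exp\kappa(\B)$. Then $\kappa$ satisfies~\eqref{eq:quant}. If $\kappa=0$, then $\Delta\equiv0$.
\end{lemma}

\begin{proof}
We compute the derivative of $\Delta$ by a Schiffer variation. Fix $\tau$, and let $a,b$ pass through $(1+\tau)/2$. Let $\gamma(z)=\varrho z$, with $\varrho$ small. Write $X_\tau=T\sew D$, where $D=D_+(\gamma)$ and $T$ contains $a$ and $b$.

The logarithmic derivative $\zeta$ of the odd theta function has simple poles of residue $1$ at the lattice points. It satisfies $\zeta(z+1)=\zeta(z)$ and $\zeta(z+\tau)=\zeta(z)-2\pi\ii$. Let $\eta$ be a cut-off function equal to $1$ near $0$ and supported in $|z|<\varrho/2$. Put
\[
\Psi_\eps(z)=z+\eps\Big(\zeta(z)-\sum_{\lambda\in\Z+\tau\Z}\frac{\eta(z-\lambda)}{z-\lambda}\Big).
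\]
For small $\eps\in\C$, this induces a diffeomorphism $X_\tau\to X_{\tau'}$, where $\tau'=\tau-2\pi\ii\eps$, and it is conformal on $T$. Hence $X_{\tau'}=T\sew D_\eps$, where $D_\eps=D^{\mu_\eps}$ and $\mu_\eps=\eps\,\bar\partial\big((1-\eta)/z\big)+O(\eps^2)$. Thus $D_\eps=D_+(g_\eps\gamma)$, with $g_\eps=w^{\mu_\eps}=z+\eps/z+O(\eps^2)$ near $\gamma$.

Cutting $T$ along $a$ and capping the two new boundary components gives the disk $D_-(f_a\gamma)$, where $f_a(z)=e^{2\pi\ii z}$. For $b$, we get $D_-(f_b\gamma)$, where $f_b(z)=e^{2\pi\ii z/\tau}$. Apply~\eqref{eq:cap} to $(T|a)\sew D_\eps$ and $(T|b)\sew D_\eps$, and subtract the same identities at $\eps=0$. This gives
\begin{equation}\label{eq:torus}
Z(X_{\tau'},\Psi_\eps a)-Z(X_{\tau'},\Psi_\eps b)-\Delta(\tau)=R_\gamma(f_b,g_\eps)-R_\gamma(f_a,g_\eps).
\end{equation}
We have $\mathcal Sf_a=2\pi^2$ and $\mathcal Sf_b=2\pi^2/\tau^2$. By~\eqref{eq:schwarz}, the right side of~\eqref{eq:torus} equals
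\begin{equation}\label{eq:torus2}
\exp\Big(\kappa\Big(\frac{\pi^2\eps}{6}(\tau^{-2}-1)\Big)+O(|\eps|^2)\Big).
\end{equation}

Next we replace $\Psi_\eps a$ by the geodesic $a'$ of $X_{\tau'}$ through $0$ in the same class. These two curves cut $X_{\tau'}$ into two annuli, each an $O(|\eps|)$-deformation of a round annulus. Sew the annuli first along one curve, or first along the other. By Lemma~\ref{lem:cap}, $Z(X_{\tau'},\Psi_\eps a)-Z(X_{\tau'},a')$ is then a difference of two terms of the form $R(\D,D';\D,D'')$, where $D'$ and $D''$ are $O(|\eps|)$-deformations of $\D$. For these terms both logarithms in~\eqref{eq:B} are $O(|\eps|)$, so $\B=O(|\eps|^2)$. The same argument applies to $b$.

Consequently, $\Delta(\tau-2\pi\ii\eps)-\Delta(\tau)$ is also given by~\eqref{eq:torus2}. This says that
\[
\tau\longmapsto\Delta(\tau)+\exp\kappa\Big(\frac{\pi\ii}{12}\Big(\tau+\frac1\tau\Big)\Big)
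\]
has zero derivative everywhere. It is therefore constant. Evaluating at $\ii$ and at $\xi=e^{2\pi\ii/3}$ gives
\[
\Delta(\xi)-\Delta(\ii)=\exp\kappa(\pi\ii/12).
\]
The lattice bases $(1,\ii)$ and $(\ii,-1)$ both have modulus $\ii$, and the corresponding differences add up to zero. Hence $2\Delta(\ii)=0$. The bases $(1,\xi)$, $(\xi,\xi^2)$ and $(\xi^2,1)$ give $3\Delta(\xi)=0$ in the same way. Multiplying the last display by $6$ proves~\eqref{eq:quant}. If $\kappa=0$, then $\Delta$ is a constant annihilated by both $2$ and $3$, so it vanishes.
\end{proof}

\subsection{Cut systems and the proofs of the main theorems}\label{sec:proof}

A \emph{cut system} on a closed connected surface of genus $\mathsf g$ consists of $\mathsf g$ disjoint simple closed curves with connected complement. A \emph{simple move} replaces one of these curves by a curve that meets it transversally in one point and is disjoint from the others. We use the theorem of Hatcher~\&~Thurston~\cite{HT80} that any two cut systems are related by isotopies and simple moves.

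\begin{proposition}\label{prop:rigid}
If $R=0$, then for each $\ee\in E(\D)$ there is a unique multiplicative section of $E$ with value $\ee$ on $\D$.
\end{proposition}

\begin{proof}
Such a section must agree with the capping section in genus zero, and hence with $Z(\Sigma,P)$ in general. This proves uniqueness. For existence it suffices to show that $Z(\Sigma,P)$ does not depend on $P$. Naturality is then clear, and compatibility with sewing follows by including the seam in $P$.

By Lemma~\ref{lem:cap}, $Z$ is multiplicative in genus zero. So adding a curve to a cutting does not change $Z(\Sigma,P)$. Capping the boundary of $\Sigma$ with $(\D,\ee)$ reduces the problem to closed connected surfaces. Every cutting of such a surface contains a cut system, namely the edges of the dual graph outside a spanning tree. It therefore suffices to compare cut systems.

Let $P_0$ be a smooth cut system, and choose an analytic parallel copy $P'$ disjoint from it. Every analytic cut system $P$ close to $P_0$ is disjoint from $P'$, so
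\[
Z(\Sigma,P)=Z(\Sigma,P\cup P')=Z(\Sigma,P').
\]
Analytic curves are dense among smooth ones. Covering an isotopy by finitely many such neighborhoods shows that $Z(\Sigma,P)$ depends only on the isotopy class of $P$.

Finally, let $P$ and $\tilde P$ differ by a simple move that replaces $a$ by $b$. Cut along the remaining curves and cap the resulting boundary. This gives a torus $X$, and
\[
Z(\Sigma,P)-Z(\Sigma,\tilde P)=Z(X,a)-Z(X,b).
\]
The curves $a$ and $b$ are isotopic in $X$ to geodesics representing a basis of the lattice. So the right side is a value of $\Delta$, which vanishes by Lemma~\ref{lem:torus}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Proposition~\ref{prop:global} gives the charge, which is an isomorphism invariant. If $E$ and $E'$ have the same charge, then $E'-E$ has zero cross-ratio. It has a multiplicative section by Lemma~\ref{lem:cap} in genus zero, and by Proposition~\ref{prop:rigid} in all genera. So $E\cong E'$.

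In genus zero, every $\kappa$ is attained by pushing the extension $L$ of Proposition~\ref{prop:L} forward along $\exp\circ\,\kappa$. Condition~\eqref{eq:quant} is Lemma~\ref{lem:torus}. Item~3 follows from Proposition~\ref{prop:det} and Lemma~\ref{lem:Bprops}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $A=\Rp$ and $A=\R^\times$, the Lie algebra is $\R$ and the exponential map is injective. So~\eqref{eq:quant} says that $\kappa(\ii)=0$. Hence $\kappa(x)=2\charge\Re x$ for a unique $\charge\in\R$, and Theorem~\ref{thm:general} gives the isomorphism.

Two isomorphisms differ by a multiplicative section of the trivial extension. By Proposition~\ref{prop:rigid}, such a section is determined by its value $\lambda$ on $\D$. The Euler characteristic is additive under sewing and $\chi(\D)=1$, so the section is $\lambda^{\chi(\Sigma)}$.
\end{proof}

\begin{remark}\label{rem:reg}
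The section in Proposition~\ref{prop:rigid} is obtained from $\ee$ by finitely many sewing isomorphisms and their inverses. Consider a family $\Sigma_t$ obtained by deforming a surface along a boundary component or an interior loop, as in the definition of the smooth structure in~\cite{MP26a}. Locally in $t$, we can choose a cutting that avoids the deformed region. One and the same formula then gives the section for all these $t$. So the isomorphism in Theorem~\ref{thm:main} is smooth, or continuous, along such families whenever the sewing isomorphisms of $E$ are.
\end{remark}

\begin{remark}\label{rem:complex}
Condition~\eqref{eq:quant} is also sufficient, given two known properties of the complex determinant line that we do not reprove and have not used above; see~\cite[Section~6]{Seg04},~\cite[Appendix~D]{Hua97} and~\cite{Kri03}. First, its square is a $\C^\times$-extension. Second, the disk-disk cocycle of this square is $\det(1-G_1G_2)^{\pm2}$, where $G_1,G_2$ are the Grunsky operators of the two disks. The sign depends on whether one takes the line or its dual.

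This cocycle is continuous. For $f=z+xz^3$ and $g=z+y/z$, to first order the operators act by $z\mapsto y/z$ and $1/z\mapsto-xz$. The determinant is thus $1+xy+\cdots$, while $\B=xy/2+\cdots$. So the charge of the square is $\kappa(x)=\pm4x$.

The map $x\mapsto e^{4x}$ identifies $\C/\frac{\pi\ii}{2}\Z$ with $\C^\times$. By Theorem~\ref{thm:general}, every measurable $A$-extension is therefore the pushforward of the squared complex determinant line along a unique continuous homomorphism $\C^\times\to A$. In particular, the absolute value of the complex determinant line is $\Det^{\pm1}_{\Rp}$.
\end{remark}

\end{document}
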